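\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[Pseudo-relativistic operators with magnetic fields]{Sharp
Lieb--Thirring inequalities for pseudo-relativistic operators with
arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the eigenvalue moments of order $\gamma \geq 3$ of a
pseudo-relativistic Schr\"odinger operator with an arbitrary magnetic
field never exceed their semiclassical value. The bound is optimal in
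every dimension and for every mass. It follows from a sharp form of
the Birman--Koplienko--Solomyak trace inequality, which we obtain by
deforming the operators under the two square roots. We also find the exact
collapse threshold, in the Schatten norm of order $3/2$, of the
gravitational Hartree energy in a magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle of mass $m \geq 0$ and charge $e$, subject to
a magnetic field with vector potential $a$ and to an attractive
potential $-V$, has energy
\begin{equation*}
    \mathcal{H}(y,k) = \sqrt{\abs{ck - e\,a(y)}^{2} + m^{2}c^{4}} -
    mc^{2} - V(y),
\end{equation*}
where $y \in \R^{N}$ is its position and $k$ its momentum. We use
units in which $\hbar = c = e = 1$. A spinless quantum particle is
then described by the operator $T_{a} - V$ on $L^{2}(\R^{N})$, with
\begin{equation*}
    T_{a} = \sqrt{K_{a} + m^{2}} - m, \qquad K_{a} = (-i\nabla -
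    a)^{2}.
\end{equation*}
We only assume $a \in L^{2}_{loc}(\R^{N};\R^{N})$. The operator
$K_{a}$ is defined by closing the form $\int \abs{(\nabla - ia)u}^{2}$
on $C_{0}^{\infty}(\R^{N})$, and the square root by the spectral
theorem.

Write $t_{\pm} = \max\{\pm t, 0\}$. In the semiclassical approximation
each bound state occupies a volume $(2\pi)^{N}$ of phase space. The
moment $\Tr(T_{a} - V)_{-}^{\gamma}$ of the negative eigenvalues should
therefore be close to
\begin{equation*}
    \mathcal{S}_{\gamma}(V) = \frac{1}{(2\pi)^{N}} \iint_{\R^{N}
    \times \R^{N}} \bigl(\sqrt{\abs{k}^{2} + m^{2}} - m -
    V(y)\bigr)_{-}^{\gamma} \, dy \, dk,
\end{equation*}
a quantity which does not depend on $a$. For $m = 0$ and $V \geq 0$,
\begin{equation*}
    \mathcal{S}_{\gamma}(V) = L_{\gamma,N} \int_{\R^{N}} V^{\gamma +
    N} \, dy, \qquad L_{\gamma,N} = \frac{1}{(2\pi)^{N}} \int_{\R^{N}}
    (1 - \abs{k})_{+}^{\gamma} \, dk.
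\end{equation*}
A \emph{Lieb--Thirring inequality} bounds the quantum moment by a
multiple of the classical one. Such bounds, with constants independent
of the field, are a basic tool in the study of the stability of matter
(see \cite{LT,LS}). The problem we consider is to find the best
multiple.

For non-relativistic particles, let $R_{\kappa,N}$ be the smallest
constant such that
\begin{equation}
    \label{eq:nonrel}
    \Tr(K_{a} - W)_{-}^{\kappa} \leq \frac{R_{\kappa,N}}{(2\pi)^{N}}
    \iint_{\R^{N} \times \R^{N}} (\abs{k}^{2} - W(y))_{-}^{\kappa} \,
    dy \, dk
\end{equation}
for all $a \in L^{2}_{loc}$ and all $0 \leq W \in L^{\kappa + N/2}$.
Laptev and Weidl \cite[Section 3]{LW} proved that
\begin{equation}
    \label{eq:LW}
    R_{\kappa,N} = 1 \qquad \text{for all } \kappa \geq 3/2 \text{ and
    } N \geq 1.
\end{equation}
For smaller $\kappa$ see \cite{HLW,FHJN} and the recent papers
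\cite{RS,OAI,Pet}.

For relativistic particles the inequality is due to Daubechies
\cite{Dau}. Her constants are not sharp, and they were improved for $a
= 0$ and $m = 0$ in \cite{FHJN}. The review \cite{Fr17} records that,
when it was written, no sharp constant was known for a fractional power
of the Laplacian. Our concern is the case of a general magnetic field.
As far as we know, no sharp constant has been found there for any
$\gamma$ or $N$, and the value of the constant for $a = 0$ would not
determine it. The usual methods meet the following obstacles.
\begin{itemize}
    \item The proof of \eqref{eq:LW} writes $K_{a}$ as a sum of
    one-dimensional operators and gauges away one component of $a$ at
    a time. The operator $T_{a}$ is not such a sum, and it is not a
    Fourier multiplier either.

    \item The diamagnetic inequality compares heat kernels, but not
    sums of eigenvalues. Passing from the former to the latter costs a
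    factor larger than one (see \cite{ELV,Fr09}).

    \item Lieb, Siedentop and Solovej \cite{LSS} remove the square
    root with the inequality of Birman, Koplienko and Solomyak
    \cite{BKS},
    \begin{equation}
        \label{eq:BKS}
        \Tr(\sqrt{X} - \sqrt{Y})_{+}^{\gamma} \leq \Tr(X -
        Y)_{+}^{\gamma/2}, \qquad X, Y \geq 0, \quad \gamma \geq 1.
    \end{equation}
    This is strict already for numbers $X > Y > 0$. For $N = \gamma =
    3$ and $m = 0$, together with \eqref{eq:LW}, it gives $15\pi/8
    \approx 5.9$ times the semiclassical value.
\end{itemize}

Our argument can be phrased in terms of the approach of Coti Zelati and Nolasco
\cite{CZN} to the pseudo-relativistic Hartree equation (see also
\cite{CS}), in which the nonlocal operator is traded for a local
variational problem on $\R^{N+1}_{+} = \{(x,y) : x > 0\}$. With a
magnetic field it reads as follows. If $v$ is the bounded solution of
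\begin{equation*}
    \begin{cases}
        -\partial_{x}^{2} v + K_{a} v + m^{2} v = 0 & \text{in }
        \R^{N+1}_{+}, \\
        v(0,\cdot) = u & \text{on } \R^{N},
    \end{cases}
\end{equation*}
then $-\partial_{x} v(0,\cdot) = (T_{a} + m)u$. We treat the potential
in the same way: $V + m$ is the Dirichlet-to-Neumann map of the
equation $-\partial_{x}^{2} v + (V + m)^{2} v = 0$. Thus $T_{a} - V$ is
the difference of two boundary maps, while combinations of the two
interior equations produce ordinary magnetic Schr\"odinger operators.
To compare the boundary with the interior, we add one and the same
increasing term to both equations until their boundary maps become
arbitrarily close. If the rate of increase is the square of the
difference of the boundary maps, the deficit in the inequality we want
turns out to be monotone.

We prove the following theorem.

\begin{thm}
    \label{thm:main}
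    Let $N \geq 1$, $m \geq 0$, $\gamma \geq 1$ and $a \in
    L^{2}_{loc}(\R^{N};\R^{N})$. Let $V \geq 0$ be measurable, with
    $\mathcal{S}_{\gamma}(V) < +\infty$. Then $T_{a} - V$ is defined
    as a form sum, and
    \begin{itemize}
        \item (\emph{sharp case}) if $\gamma \geq 3$,
        \begin{equation}
            \label{eq:main}
            \Tr(T_{a} - V)_{-}^{\gamma} \leq \mathcal{S}_{\gamma}(V);
        \end{equation}

        \item if $j \in \{1,2\}$ and $\gamma \geq j$, then $\Tr(T_{a}
        - V)_{-}^{\gamma} \leq R_{j/2,N} \, \mathcal{S}_{\gamma}(V)$.
    \end{itemize}
    For each $m$, and each $a$ which is bounded on some open cube, the
    right-hand side of \eqref{eq:main} cannot be multiplied by a
    constant smaller than one.
\end{thm}

For instance, for every magnetic field in $\R^{3}$,
\begin{equation}
    \label{eq:three}
    \Tr\bigl(\sqrt{K_{a}} - V\bigr)_{-}^{3} \leq \frac{1}{120\pi^{2}}
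    \int_{\R^{3}} V^{6} \, dy.
\end{equation}

Theorem \ref{thm:main} rests on a version of \eqref{eq:BKS} which
loses nothing for numbers. Put $c_{1} = 1/\pi$, $c_{2} = 1/2$, $c_{3} =
2/\pi$ and
\begin{equation}
    \label{eq:Phi}
    \Phi_{\gamma}(X,Y) = c_{\gamma} \int_{0}^{1} \Tr(\theta X -
    Y)_{+}^{\gamma/2} \, \frac{(1 - \theta)^{\gamma/2 -
    1}}{\theta^{(\gamma + 1)/2}} \, d\theta, \qquad \gamma = 1, 2, 3.
\end{equation}

\begin{thm}
    \label{thm:trace}
    Let $X$ and $Y$ be nonnegative self-adjoint operators on a
    separable Hilbert space, with $X$ bounded. Then, for $\gamma = 1,
    2, 3$,
    \begin{equation}
        \label{eq:trace}
        \Tr(\sqrt{X} - \sqrt{Y})_{+}^{\gamma} \leq \Phi_{\gamma}(X,Y).
    \end{equation}
    Equality holds when $X \geq 0$ and $Y > 0$ are numbers.
\end{thm}

One recovers \eqref{eq:BKS} for these exponents from $\theta X - Y \leq
\theta(X - Y)$.

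Our last result concerns the critical Hartree energy. Let $N = 3$ and
consider a mixed state $\Gamma = \sum_{j} n_{j} \scal{u_{j}}{\cdot\,}
u_{j}$, where the sum is finite, $n_{j} \geq 0$, and the $u_{j}$ are
orthonormal and belong to the form domain of $T_{a}$. Set $\rho =
\sum_{j} n_{j} \abs{u_{j}}^{2}$ and $\norm{\Gamma}_{3/2} = (\sum_{j}
n_{j}^{3/2})^{2/3}$. The energy of $\Gamma$, rest mass included, is
\begin{equation*}
    \mathcal{E}[\Gamma] = \sum_{j} n_{j} \scal{u_{j}}{(T_{a} + m)
    u_{j}} - \frac{1}{2} \iint_{\R^{3} \times \R^{3}}
    \frac{\rho(y)\rho(z)}{\abs{y - z}} \, dy \, dz.
\end{equation*}

\begin{thm}
    \label{thm:star}
    Let $M_{c} = \frac{3\pi}{8} \bigl(\frac{15}{2}\bigr)^{1/3}$. If
    $\norm{\Gamma}_{3/2} \leq M_{c}$, then $\mathcal{E}[\Gamma] \geq
    0$ for all $m$ and $a$. If $M > M_{c}$ and $a$ is bounded on some
    open cube, then $\mathcal{E}$ is unbounded below on the states with
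    $\norm{\Gamma}_{3/2} = M$.
\end{thm}

\begin{rema}
    The constants $R_{1/2,N}$ and $R_{1,N}$ are finite \cite{HLW}. The
    induction on the dimension in \cite{LW,HLW} gives $R_{1,N} \leq r$
    and $R_{1/2,N} \leq 2r$, where $r$ is the analogue of $R_{1,1}$ for
    matrix potentials. One has $r \leq 1.456$ by \cite{FHJN}, and $r =
    2/\sqrt{3}$ by the preprint \cite{OAI}. With the latter value the
    factor in theorem \ref{thm:main} is at most $1.16$ for $\gamma \geq
    2$ and $2.31$ for $\gamma \geq 1$. For $\gamma = 1$, $N = 3$, $m =
    0$, the bound of \cite{Dau}, which also holds with a field, has a
    factor of about $6.1$.
\end{rema}

\begin{rema}
    Frank and Laptev \cite{FL} combined the half-space with the method
    of \cite{LW} to get sharp bounds for surface potentials. In our
    setting their bounds control an average over the mass, not the
    eigenvalue moments at fixed mass. The case $\gamma = 2$ of
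    \eqref{eq:trace} uses a device of Powers and St\o rmer \cite{PS},
    and is close to the comparisons of quantum divergences in
    \cite{BHT}. Hein\"avaara's tracial joint spectral measures
    \cite{Hei} suggested lemma \ref{lem:identity} to us. Finally,
    $M_{c}/2\pi$ is the critical $L^{3/2}$ norm found by Kiessling and
    Tahvildar-Zadeh \cite{KT} for the classical relativistic
    Vlasov--Poisson system.
\end{rema}

\begin{rema}
    We do not claim that $3$ is the least exponent for which
    \eqref{eq:main} holds. We also leave open whether \eqref{eq:trace}
    extends to all $\gamma \in (1,3)$.
\end{rema}

\section{Preliminaries}

We denote by $\abs{u}_{p}$ the norm of $L^{p}(\R^{N})$. For a
self-adjoint operator $Z$ which is bounded above we put
\begin{equation*}
    \mu_{j}(Z) = \sup_{\dim S = j} \ \min_{u \in S,\, \norm{u} = 1}
    \scal{u}{Zu}, \qquad \Tr Z_{+}^{p} = \sum_{j} \mu_{j}(Z)_{+}^{p}
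    \in [0, +\infty],
\end{equation*}
and $\Tr(-Z)_{-}^{p} = \Tr Z_{+}^{p}$. Here $p > 0$, $\scal{u}{Zu}$ is
the quadratic form of $Z$, and $S$ runs over the subspaces of any form
core. The quantity $\Tr Z_{+}^{p}$ is monotone in $Z$, and it does not
increase when the form is restricted to a subspace. When it is finite,
the positive $\mu_{j}(Z)$ are exactly the positive eigenvalues of $Z$.

Two facts about Hermitian matrices will be used repeatedly. If $f$ is
of class $C^{1}$, then so is $Z \mapsto \Tr f(Z)$, and its gradient is
$f'(Z)$. Moreover
\begin{equation}
    \label{eq:sublinear}
    \Tr Z_{+} = \max_{0 \leq P \leq 1} \Tr PZ,
\end{equation}
so that $Z \mapsto \Tr Z_{+}$ is sublinear.

We now state the half-space problem in abstract form. Let $Y \geq 0$ be
self-adjoint, and give $D(\sqrt{Y})$ its graph norm. For $v \in
H^{1}(\R_{+}; D(\sqrt{Y}))$ define
\begin{equation*}
    \mathcal{I}_{Y}(v) = \int_{0}^{\infty} \bigl(\norm{v'(x)}^{2} +
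    \norm{\sqrt{Y} v(x)}^{2}\bigr) \, dx.
\end{equation*}
For $Y = -\Delta + m^{2}$ this is the bulk energy used in \cite{CZN}.

\begin{lemma}
    \label{lem:dirichlet}
    If $v \in H^{1}(\R_{+}; D(\sqrt{Y}))$ and $v(0) = u$, then
    $\scal{u}{\sqrt{Y}u} \leq \mathcal{I}_{Y}(v)$. If $Y \geq \epsilon
    > 0$ and $u \in D(Y)$, then $v(x) = e^{-x\sqrt{Y}}u$ belongs to
    this space and gives equality.
\end{lemma}

\begin{proof}
    Since $\frac{d}{dx} \scal{v}{\sqrt{Y}v} = 2\operatorname{Re}
    \scal{v'}{\sqrt{Y}v}$, we have
    \begin{equation*}
        \mathcal{I}_{Y}(v) = \scal{u}{\sqrt{Y}u} + \int_{0}^{\infty}
        \norm{v' + \sqrt{Y}v}^{2} \, dx.
    \end{equation*}
    For $v = e^{-x\sqrt{Y}}u$ the last integral vanishes. The bound
    $\norm{Yv(x)} \leq e^{-x\sqrt{\epsilon}} \norm{Yu}$ shows that this
    $v$ is admissible.
\end{proof}

The next lemma describes how the boundary map responds to a change of
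the interior equation.

\begin{lemma}
    \label{lem:response}
    Let $Y$ be a positive definite matrix and $Z$ a Hermitian one. Then
    \begin{equation}
        \label{eq:response}
        \frac{d}{dt}\Big|_{t=0} \sqrt{Y + tZ} = \mathcal{R}_{Y}Z :=
        \int_{0}^{\infty} e^{-x\sqrt{Y}} Z e^{-x\sqrt{Y}} \, dx.
    \end{equation}
    The map $\mathcal{R}_{Y}$ is symmetric, that is
    \begin{equation}
        \label{eq:symmetry}
        \Tr(Z_{1} \mathcal{R}_{Y}Z_{2}) = \Tr(Z_{2}
        \mathcal{R}_{Y}Z_{1}),
    \end{equation}
    and it can also be written as
    \begin{align}
        \label{eq:fourier}
        \mathcal{R}_{Y}Z &= \frac{1}{2\pi} \int_{\R} (\sqrt{Y} +
        i\xi)^{-1} Z (\sqrt{Y} - i\xi)^{-1} \, d\xi \\
        \label{eq:sine}
        &= \frac{2}{\pi} \int_{0}^{\infty} (Y + \xi^{2})^{-1} Z (Y +
        \xi^{2})^{-1} \, \xi^{2} \, d\xi.
    \end{align}
\end{lemma}

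\begin{proof}
    The square root is smooth on positive definite matrices. With $v =
    e^{-x\sqrt{Y}}u$ and $\abs{t}$ small, lemma \ref{lem:dirichlet}
    gives
    \begin{equation*}
        \scal{u}{\sqrt{Y + tZ}\,u} \leq \mathcal{I}_{Y + tZ}(v) =
        \scal{u}{\sqrt{Y}u} + t \scal{u}{(\mathcal{R}_{Y}Z)u}.
    \end{equation*}
    Equality holds at $t = 0$, so the derivatives agree there. This is
    \eqref{eq:response}, and \eqref{eq:symmetry} follows by cyclicity
    of the trace. Formulas \eqref{eq:fourier} and \eqref{eq:sine} are
    Plancherel's identity in the variable $x$, for the Fourier and the
    sine transform respectively, because
    \begin{equation*}
        \int_{0}^{\infty} e^{-x\sqrt{Y}} e^{-i\xi x} \, dx = (\sqrt{Y}
        + i\xi)^{-1}, \quad \int_{0}^{\infty} e^{-x\sqrt{Y}} \sin(\xi
        x) \, dx = \xi (Y + \xi^{2})^{-1}. \qedhere
    \end{equation*}
\end{proof}

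\section{Comparison problem}

Up to the end of proposition \ref{prop:matrix}, $X$ and $Y$ are
positive definite $n \times n$ matrices. For $t \in [0,1]$ and $\xi \in
\R$ we set
\begin{equation*}
    D = X - Y, \qquad Y_{t} = Y + tD, \qquad E(t,\xi) = (Y_{t} +
    \xi^{2})^{-1/2} D (Y_{t} + \xi^{2})^{-1/2}.
\end{equation*}
Note that $Y_{t} + \xi^{2}$ is the symbol of the interior operator
$-\partial_{x}^{2} + Y_{t}$. We first express $\Phi_{1}$ and $\Phi_{3}$
in terms of $E$.

\begin{lemma}
    \label{lem:interior}
    We have
    \begin{align*}
        \Phi_{1}(X,Y) &= \frac{1}{\pi} \int_{0}^{1} \int_{0}^{\infty}
        \Tr E(t,\xi)_{+} \, d\xi \, dt, \\
        \Phi_{3}(X,Y) &= \frac{12}{\pi} \int_{0}^{1} \int_{0}^{\infty}
        t(1 - t) \, \xi^{2} \Tr E(t,\xi)_{+}^{3} \, d\xi \, dt.
    \end{align*}
\end{lemma}

\begin{proof}
    Fix $t$. For $s > 0$, let $\nu(s,\xi)$ be the number of eigenvalues
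    of $E(t,\xi)$ larger than $1/s$. By Sylvester's law of inertia, it
    is also the number of eigenvalues of $sD - Y_{t}$ larger than
    $\xi^{2}$. Therefore
    \begin{align*}
        \int_{0}^{\infty} \xi^{\gamma - 1} \Tr E(t,\xi)_{+}^{\gamma}
        \, d\xi &= \gamma \int_{0}^{\infty} \int_{0}^{\infty}
        \nu(s,\xi) \, \frac{\xi^{\gamma - 1}}{s^{\gamma + 1}} \, d\xi
        \, ds \\
        &= \int_{0}^{\infty} \Tr(sD - Y_{t})_{+}^{\gamma/2} \,
        \frac{ds}{s^{\gamma + 1}} \\
        &= \int_{0}^{\infty} \Tr\bigl(rX - (1 +
        r)Y\bigr)_{+}^{\gamma/2} \, \frac{dr}{(r + t)^{\gamma + 1}}.
    \end{align*}
    In the last step we put $s = r + t$ and used that $rX - (1 + r)Y
    \leq 0$ for $-1 \leq r \leq 0$. Next we integrate in $t$, by means
    of
    \begin{equation*}
        \int_{0}^{1} \frac{dt}{(r + t)^{2}} = \frac{1}{r(1 + r)},
        \qquad \int_{0}^{1} \frac{t(1 - t)}{(r + t)^{4}} \, dt =
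        \frac{1}{6r^{2}(1 + r)^{2}}.
    \end{equation*}
    For $\gamma = 1$ and $\gamma = 3$ the right-hand side in the
    statement becomes
    \begin{equation*}
        c_{\gamma} \int_{0}^{\infty} \Tr\bigl(rX - (1 +
        r)Y\bigr)_{+}^{\gamma/2} \, \frac{dr}{(r(1 + r))^{(\gamma +
        1)/2}}.
    \end{equation*}
    The substitution $\theta = r/(1 + r)$ turns this into
    \eqref{eq:Phi}.
\end{proof}

The exponent $3$ is singled out by the following identity, which holds
whether or not $X$ and $Y$ commute.

\begin{lemma}
    \label{lem:identity}
    $\Phi_{3}(X,Y) - \Phi_{3}(Y,X) = \Tr(\sqrt{X} - \sqrt{Y})^{3}$.
\end{lemma}

\begin{proof}
    Let $g(t) = \Tr Y_{t}^{3/2}$, so that $g'(t) = \frac{3}{2}
    \Tr(D\sqrt{Y_{t}})$. By \eqref{eq:sine},
    \begin{equation*}
        g''(t) = \frac{3}{\pi} \int_{0}^{\infty} \xi^{2}
        \Tr\bigl(D(Y_{t} + \xi^{2})^{-1}\bigr)^{2} \, d\xi,
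    \end{equation*}
    and one more differentiation gives
    \begin{equation*}
        g'''(t) = -\frac{6}{\pi} \int_{0}^{\infty} \xi^{2} \Tr
        E(t,\xi)^{3} \, d\xi.
    \end{equation*}
    Exchanging $X$ and $Y$ replaces $E(t,\xi)$ by $-E(1 - t,\xi)$.
    Since $E_{+}^{3} - E_{-}^{3} = E^{3}$, lemma \ref{lem:interior} and
    two integrations by parts yield
    \begin{align*}
        \Phi_{3}(X,Y) - \Phi_{3}(Y,X) &= -2 \int_{0}^{1} t(1 - t)
        g'''(t) \, dt \\
        &= 4\bigl(g(1) - g(0)\bigr) - 2\bigl(g'(1) + g'(0)\bigr).
    \end{align*}
    With $A = \sqrt{X}$ and $B = \sqrt{Y}$, the last expression is
    \begin{equation*}
        4\Tr(A^{3} - B^{3}) - 3\Tr\bigl((A^{2} - B^{2})(A + B)\bigr) =
        \Tr(A^{3} - 3A^{2}B + 3AB^{2} - B^{3}).
    \end{equation*}
    By cyclicity of the trace this equals $\Tr(A - B)^{3}$.
\end{proof}

We now add a common term $Z$ to the two interior equations. Let
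$\Omega$ be the open set of Hermitian matrices $Z$ such that $X + Z$
and $Y + Z$ are positive definite. On $\Omega$ define
\begin{equation*}
    H(Z) = \sqrt{X + Z} - \sqrt{Y + Z}
\end{equation*}
and the deficit
\begin{equation}
    \label{eq:F1}
    F(Z) = \Phi_{3}(X + Z, Y + Z) - \Tr H(Z)_{+}^{3}.
\end{equation}
Lemma \ref{lem:identity} gives a second expression for the same
function:
\begin{equation}
    \label{eq:F2}
    F(Z) = \Phi_{3}(Y + Z, X + Z) - \Tr H(Z)_{-}^{3}.
\end{equation}
Near any positive definite pair, the integrand in \eqref{eq:Phi}
vanishes for all $\theta$ below a fixed positive number. Since $s
\mapsto s_{+}^{3/2}$ is $C^{1}$, every term in \eqref{eq:F1} and
\eqref{eq:F2} is $C^{1}$ on $\Omega$.

\begin{lemma}
    \label{lem:descent}
    $dF(Z)[H(Z)^{2}] \leq 0$ for all $Z \in \Omega$.
\end{lemma}

\begin{proof}
    Write $H = H(Z)$ and $\mathcal{M} = \mathcal{R}_{X + Z} -
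    \mathcal{R}_{Y + Z}$. By \eqref{eq:response}, $dH(Z)[W] =
    \mathcal{M}W$.

    Let $W \geq 0$ and $s > 0$. Adding $sW$ to both arguments of
    $\Phi_{3}$ lowers the matrix inside the trace in \eqref{eq:Phi} by
    $(1 - \theta)sW$, so it cannot increase $\Phi_{3}$. From
    \eqref{eq:F1} and \eqref{eq:F2} we therefore get the two estimates
    \begin{equation*}
        dF(Z)[W] \leq -3\Tr(H_{+}^{2} \, \mathcal{M}W), \qquad
        dF(Z)[W] \leq 3\Tr(H_{-}^{2} \, \mathcal{M}W).
    \end{equation*}
    We use the first with $W = H_{-}^{2}$ and the second with $W =
    H_{+}^{2}$. As $H^{2} = H_{-}^{2} + H_{+}^{2}$, their sum is
    \begin{equation*}
        dF(Z)[H^{2}] \leq -3\Tr\bigl(H_{+}^{2} \,
        \mathcal{M}(H_{-}^{2})\bigr) + 3\Tr\bigl(H_{-}^{2} \,
        \mathcal{M}(H_{+}^{2})\bigr).
    \end{equation*}
    The right-hand side vanishes by \eqref{eq:symmetry}.
\end{proof}

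\begin{lemma}
    \label{lem:flow}
    The Cauchy problem
    \begin{equation}
        \label{eq:flow}
        Z'(s) = H(Z(s))^{2}, \qquad Z(0) = 0,
    \end{equation}
    has a solution $Z \colon [0,+\infty) \to \Omega$, and $\inf_{s \geq
    0} \norm{H(Z(s))} = 0$.
\end{lemma}

\begin{proof}
    Take $Z \in \Omega$ and put $H = H(Z)$ and $G = \sqrt{X + Z} +
    \sqrt{Y + Z}$. Then $2D = HG + GH$. If $H\psi = h\psi$ with
    $\norm{\psi} = 1$, it follows that
    \begin{equation}
        \label{eq:apriori}
        \abs{h} \scal{\psi}{G\psi} = \abs{\scal{\psi}{D\psi}} \leq
        \norm{D}.
    \end{equation}
    Since $G \geq \pm H$, this gives $\norm{H}^{2} \leq \norm{D}$. The
    vector field in \eqref{eq:flow} is smooth, and the local solution
    satisfies $0 \leq Z(s) \leq s\norm{D}$. On bounded intervals it
    thus stays in a compact subset of $\Omega$, and so it is global.

    Suppose that $\norm{H(Z(s))} \geq \epsilon > 0$ for all $s \geq 0$.
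    For each $s$ choose $\psi$ as above with $\abs{h} \geq \epsilon$.
    By \eqref{eq:apriori}, $\scal{\psi}{\sqrt{Y + Z}\,\psi} \leq
    \norm{D}/\epsilon$. Jensen's inequality for $r \mapsto r^{-4}$ then
    gives $\scal{\psi}{(Y + Z)^{-2}\psi} \geq \epsilon^{4}
    \norm{D}^{-4}$. Computing the trace in an eigenbasis of $H$, we
    find
    \begin{equation*}
        \frac{d}{ds} \Tr(Y + Z)^{-1} = -\Tr\bigl(H^{2}(Y +
        Z)^{-2}\bigr) \leq -\epsilon^{6} \norm{D}^{-4}
    \end{equation*}
    for all $s \geq 0$. This is impossible, because $\Tr(Y + Z)^{-1} >
    0$.
\end{proof}

We can now prove the trace inequality in finite dimension.

\begin{prop}
    \label{prop:matrix}
    Inequality \eqref{eq:trace} holds for positive definite $n \times
    n$ matrices and $\gamma = 1, 2, 3$. It is an equality when $n = 1$.
\end{prop}

\begin{proof}
    \emph{The case $\gamma = 3$.} Let $Z(s)$ solve \eqref{eq:flow}. By
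    lemma \ref{lem:descent}, $F(Z(s))$ is nonincreasing. Since
    $\Phi_{3} \geq 0$,
    \begin{equation*}
        F(0) \geq F(Z(s)) \geq -n \norm{H(Z(s))}^{3} \qquad \text{for
        all } s \geq 0.
    \end{equation*}
    Lemma \ref{lem:flow} gives $F(0) \geq 0$, which is
    \eqref{eq:trace}. If $n = 1$, then both terms of \eqref{eq:F1}
    vanish when $X \leq Y$, and both terms of \eqref{eq:F2} vanish when
    $X \geq Y$. Hence $F(0) = 0$ in this case.

    \emph{The case $\gamma = 2$.} For $\tau > 0$ let $U = \tau\sqrt{X}
    - \sqrt{Y}$ and $G = \tau\sqrt{X} + \sqrt{Y}$, and let $P$ be the
    projection onto the range of $U_{+}$. Since $UG + GU = 2(\tau^{2}X
    - Y)$, we have by \eqref{eq:sublinear}
    \begin{equation*}
        \frac{d}{d\tau} \frac{\Tr U_{+}^{2}}{\tau} =
        \frac{\Tr(U_{+}G)}{\tau^{2}} = \frac{\Tr P(\tau^{2}X -
        Y)}{\tau^{2}} \leq \frac{\Tr(\tau^{2}X - Y)_{+}}{\tau^{2}},
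    \end{equation*}
    with equality if $n = 1$. For small $\tau$ we have $U_{+} = 0$. It
    remains to integrate over $(0,1)$ and to put $\theta = \tau^{2}$.

    \emph{The case $\gamma = 1$.} By \eqref{eq:response} and
    \eqref{eq:fourier},
    \begin{equation*}
        \sqrt{X} - \sqrt{Y} = \frac{1}{2\pi} \int_{0}^{1} \int_{\R}
        (\sqrt{Y_{t}} + i\xi)^{-1} D (\sqrt{Y_{t}} - i\xi)^{-1} \,
        d\xi \, dt.
    \end{equation*}
    The matrix $(\sqrt{Y_{t}} + i\xi)^{-1}(Y_{t} + \xi^{2})^{1/2}$ is
    unitary, so the integrand is unitarily equivalent to $E(t,\xi)$.
    Now \eqref{eq:trace} follows from \eqref{eq:sublinear} and lemma
    \ref{lem:interior}. If $n = 1$ the integrand has constant sign, and
    equality holds.
\end{proof}

For the optimality statements we need the lower half of Weyl's law. It
follows easily from the locality of the half-space energy.

\begin{lemma}
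    \label{lem:weyl}
    Let $a$ be bounded on an open cube $Q$, and let $V \geq 0$ be
    continuous with compact support in $Q$. Then, for $\gamma > 0$,
    \begin{equation*}
        \liminf_{\tau \to +\infty} \tau^{-\gamma - N} \Tr(T_{a} + m -
        \tau V)_{-}^{\gamma} \geq L_{\gamma,N} \int_{\R^{N}} V^{\gamma
        + N} \, dy.
    \end{equation*}
\end{lemma}

\begin{proof}
    Divide $Q$ into open cubes $Q_{l}$ of side $\ell$. Put $V_{l} =
    \inf_{Q_{l}} V$ and $C = m + \sup_{Q} \abs{a}$. Given $u = \sum_{l}
    u_{l}$ with $u_{l} \in H^{1}_{0}(Q_{l})$, we apply lemma
    \ref{lem:dirichlet} to $Y = K_{a} + m^{2}$ and $v = \sum_{l}
    e^{-\kappa_{l}x} u_{l}$, where $\kappa_{l} > 0$. The summands live
    on disjoint cylinders, so
    \begin{equation*}
        \scal{u}{(T_{a} + m)u} \leq \sum_{l} \Bigl(
        \frac{\kappa_{l}}{2} \abs{u_{l}}_{2}^{2} + \frac{\abs{(\nabla
        - ia)u_{l}}_{2}^{2} + m^{2}\abs{u_{l}}_{2}^{2}}{2\kappa_{l}}
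        \Bigr).
    \end{equation*}
    Taking the infimum over the $\kappa_{l}$, we get
    \begin{equation}
        \label{eq:bracket}
        \scal{u}{(T_{a} + m)u} \leq \sum_{l} \abs{u_{l}}_{2}
        \bigl(\abs{\nabla u_{l}}_{2} + C\abs{u_{l}}_{2}\bigr).
    \end{equation}

    Let $\varphi_{l,q}$, $q \in \{1,2,\dots\}^{N}$, be the Dirichlet
    eigenfunctions of $-\Delta$ on $Q_{l}$, with eigenvalues
    $(\pi\abs{q}/\ell)^{2}$. Put $e_{l,q} = \tau V_{l} - C -
    \pi\abs{q}/\ell$. For $\lambda > 0$, \eqref{eq:bracket} shows that
    $\tau V - T_{a} - m > \lambda$ on the span of the $\varphi_{l,q}$
    with $e_{l,q} > \lambda$. Hence there are at least as many
    $\mu_{j}(\tau V - T_{a} - m)$ above $\lambda$ as there are
    $e_{l,q}$ above $\lambda$, and
    \begin{equation*}
        \Tr(T_{a} + m - \tau V)_{-}^{\gamma} \geq \sum_{l,q}
        (e_{l,q})_{+}^{\gamma}.
    \end{equation*}
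    After division by $\tau^{\gamma + N}$, the sums over $q$ are
    Riemann sums, and the right-hand side tends to $L_{\gamma,N}
    \sum_{l} \ell^{N} V_{l}^{\gamma + N}$. We conclude by letting $\ell
    \to 0$.
\end{proof}

The three theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
    Proposition \ref{prop:matrix} covers positive definite matrices and
    positive numbers. If $X = 0$, both sides vanish. The passage to
    general operators is carried out in Appendix A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $j \in \{1,2,3\}$ and $\gamma \geq j$. In view of
    \eqref{eq:LW}, both bounds are contained in
    \begin{equation}
        \label{eq:goal}
        \Tr(T_{a} - V)_{-}^{\gamma} \leq R_{j/2,N} \,
        \mathcal{S}_{\gamma}(V).
    \end{equation}

    Assume first that $V$ is bounded and $\gamma = j$. Take $X = (V +
    m)^{2}$ and $Y = K_{a} + m^{2}$, so that $\sqrt{X} - \sqrt{Y} = V -
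    T_{a}$. With $W_{\theta} = (\theta(V + m)^{2} - m^{2})_{+}$ we have
    $\theta X - Y \leq W_{\theta} - K_{a}$. Hence \eqref{eq:nonrel}
    gives
    \begin{equation*}
        \Tr(\theta X - Y)_{+}^{j/2} \leq \frac{R_{j/2,N}}{(2\pi)^{N}}
        \iint \bigl(\theta(V(y) + m)^{2} - \abs{k}^{2} -
        m^{2}\bigr)_{+}^{j/2} \, dy \, dk.
    \end{equation*}
    We integrate in $\theta$ against the weight in \eqref{eq:Phi}. By
    theorem \ref{thm:trace} and Tonelli's theorem,
    \begin{equation*}
        \Tr(T_{a} - V)_{-}^{j} \leq \frac{R_{j/2,N}}{(2\pi)^{N}} \iint
        \Phi_{j}\bigl((V(y) + m)^{2}, \abs{k}^{2} + m^{2}\bigr) \, dy
        \, dk.
    \end{equation*}
    Since \eqref{eq:trace} is an equality for numbers, the right-hand
    side is $R_{j/2,N} \, \mathcal{S}_{j}(V)$.

    For bounded $V$ and $\gamma > j$ we use the argument of Aizenman
    and Lieb \cite{AL}. There is $c > 0$ such that $t_{-}^{\gamma} = c
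    \int_{0}^{\infty} (t + \lambda)_{-}^{j} \lambda^{\gamma - j - 1} \,
    d\lambda$ for all real $t$. As $T_{a} - V + \lambda \geq T_{a} - (V
    - \lambda)_{+}$, we obtain
    \begin{equation*}
        \Tr(T_{a} - V)_{-}^{\gamma} \leq R_{j/2,N} \, c
        \int_{0}^{\infty} \mathcal{S}_{j}\bigl((V - \lambda)_{+}\bigr)
        \lambda^{\gamma - j - 1} \, d\lambda = R_{j/2,N} \,
        \mathcal{S}_{\gamma}(V).
    \end{equation*}
    The last equality holds because $\omega(k) = \sqrt{\abs{k}^{2} +
    m^{2}} - m$ is nonnegative.

    For general $V$, put $V_{l} = \min\{V, l\}$. From $\omega(2k) \geq
    2\omega(k)$ we get $\mathcal{S}_{\gamma}(2V) \leq 2^{\gamma + N}
    \mathcal{S}_{\gamma}(V)$. Thus \eqref{eq:goal} bounds $T_{a} -
    2V_{l}$ from below uniformly in $l$. It follows that $V$ is form
    bounded with respect to $T_{a}$, with relative bound at most $1/2$,
    so the form sum is defined. Each $\mu_{i}(V_{l} - T_{a})$ increases
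    to $\mu_{i}(V - T_{a})$, and \eqref{eq:goal} follows by monotone
    convergence.

    Finally, take $V \not\equiv 0$ as in lemma \ref{lem:weyl}. Since
    $\abs{k} - m \leq \omega(k) \leq \abs{k}$, we have $\tau^{-\gamma -
    N} \mathcal{S}_{\gamma}(\tau V) \to L_{\gamma,N} \int V^{\gamma +
    N}$ as $\tau \to +\infty$. Together with that lemma and
    \eqref{eq:main}, this shows that $\Tr(T_{a} - \tau V)_{-}^{\gamma}
    / \mathcal{S}_{\gamma}(\tau V) \to 1$ for $\gamma \geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
    Let $L = L_{3,3} = 1/(120\pi^{2})$. Let $S = 3(\pi/2)^{4/3}$ be the
    best constant in the Sobolev inequality $S\abs{V}_{6}^{2} \leq
    \abs{\nabla V}_{2}^{2}$ on $\R^{3}$ (see \cite[Theorem 8.3]{LL}).
    Then $M_{c} = S/(8\pi L^{1/3})$. We recall the variational formula
    for the Newtonian energy of a density $\rho \geq 0$:
    \begin{equation}
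        \label{eq:newton}
        \frac{1}{2} \iint \frac{\rho(y)\rho(z)}{\abs{y - z}} \, dy \,
        dz = \sup_{0 \leq V \in C_{0}^{\infty}} \Bigl( \int V\rho \,
        dy - \frac{1}{8\pi} \abs{\nabla V}_{2}^{2} \Bigr).
    \end{equation}

    For such a $V$, Jensen's inequality and \eqref{eq:three} give
    \begin{equation*}
        \sum_{j} \scal{u_{j}}{(V - \sqrt{K_{a}})u_{j}}_{+}^{3} \leq
        \Tr(V - \sqrt{K_{a}})_{+}^{3} \leq L\abs{V}_{6}^{6}.
    \end{equation*}
    Let $\norm{\Gamma}_{3/2} \leq M_{c}$. Since $T_{a} + m \geq
    \sqrt{K_{a}}$, the inequalities of H\"older and Sobolev yield
    \begin{equation*}
        \int V\rho \, dy - \sum_{j} n_{j} \scal{u_{j}}{(T_{a} +
        m)u_{j}} \leq M_{c} L^{1/3} \abs{V}_{6}^{2} \leq
        \frac{1}{8\pi} \abs{\nabla V}_{2}^{2}.
    \end{equation*}
    By \eqref{eq:newton}, $\mathcal{E}[\Gamma] \geq 0$.

    Now let $M > M_{c}$, and let $a$ be bounded on the cube $Q$. The
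    Sobolev quotient is invariant under translations and dilations, so
    there is $0 \leq V \in C_{0}^{\infty}(Q)$ with $M L^{1/3}
    \abs{V}_{6}^{2} > \frac{1}{8\pi} \abs{\nabla V}_{2}^{2}$. Take as
    $u_{j}$ finitely many eigenfunctions of $T_{a} + m - \tau V$ with
    negative eigenvalues $-\lambda_{j}$. Take $n_{j}$ proportional to
    $\lambda_{j}^{2}$, normalized by $\norm{\Gamma}_{3/2} = M$. Using
    $\tau V$ in \eqref{eq:newton}, we find
    \begin{equation*}
        \mathcal{E}[\Gamma] \leq -M \Bigl(\sum_{j}
        \lambda_{j}^{3}\Bigr)^{1/3} + \frac{\tau^{2}}{8\pi}
        \abs{\nabla V}_{2}^{2}.
    \end{equation*}
    By lemma \ref{lem:weyl} we can arrange that $\sum_{j}
    \lambda_{j}^{3} \geq (L\abs{V}_{6}^{6} - o(1))\tau^{6}$. The
    right-hand side then tends to $-\infty$ as $\tau \to +\infty$.
\end{proof}

\section{Appendix A}

Here we complete the proof of theorem \ref{thm:trace}. The square root
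does not commute with restriction to a subspace, but the half-space
energy does.

\begin{lemma}
    If \eqref{eq:trace} holds for all positive definite matrices, then
    it holds for all $X$ and $Y$ as in theorem \ref{thm:trace}.
\end{lemma}

\begin{proof}
    For $\epsilon > 0$ we have $\Phi_{\gamma}(X + \epsilon, Y +
    \epsilon) \leq \Phi_{\gamma}(X,Y)$. Adding $\epsilon$ changes each
    square root by at most $\sqrt{\epsilon}$ in norm. By Fatou's lemma
    we may therefore assume $X, Y \geq \epsilon$. This also settles the
    finite dimensional case, so let the dimension be infinite.

    Fix $n \geq 1$ and $\delta > 0$. Since $D(Y)$ is a form core for
    $\sqrt{X} - \sqrt{Y}$, for each $j \leq n$ there is a subspace
    $S_{j} \subset D(Y)$ of dimension $j$ such that
    \begin{equation*}
        \scal{u}{(\sqrt{X} - \sqrt{Y})u} \geq \bigl(\mu_{j}(\sqrt{X} -
        \sqrt{Y}) - \delta\bigr) \norm{u}^{2} \qquad \text{for } u \in
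        S_{j}.
    \end{equation*}
    Let $S = S_{1} + \dots + S_{n}$. Choose finite dimensional
    subspaces $S \subset \mathcal{V}_{1} \subset \mathcal{V}_{2}
    \subset \cdots$ whose union is dense in the separable Hilbert space
    $D(\sqrt{Y})$. Let $\Pi_{l}$ be the projection onto
    $\mathcal{V}_{l}$ which is orthogonal in $D(\sqrt{Y})$.

    Give $\mathcal{V}_{l}$ the scalar product of the original Hilbert
    space, and let $X_{l}$, $Y_{l}$ be the operators on it defined by
    the quadratic forms of $X$, $Y$. They are positive definite, and
    $\Phi_{\gamma}(X_{l},Y_{l}) \leq \Phi_{\gamma}(X,Y)$. On functions
    with values in $\mathcal{V}_{l}$ we have $\mathcal{I}_{X_{l}} =
    \mathcal{I}_{X}$ and $\mathcal{I}_{Y_{l}} = \mathcal{I}_{Y}$. For
    $u \in S$ and $v = e^{-x\sqrt{Y}}u$, lemma \ref{lem:dirichlet} thus
    gives
    \begin{equation*}
        \scal{u}{\sqrt{X}u} \leq \scal{u}{\sqrt{X_{l}}\,u}, \qquad
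        \scal{u}{\sqrt{Y}u} \leq \scal{u}{\sqrt{Y_{l}}\,u} \leq
        \mathcal{I}_{Y}(\Pi_{l}v),
    \end{equation*}
    where we used $\Pi_{l}v(0) = u$. By dominated convergence,
    $\Pi_{l}v \to v$ in $H^{1}(\R_{+}; D(\sqrt{Y}))$. Hence
    $\scal{u}{\sqrt{Y_{l}}\,u} \to \scal{u}{\sqrt{Y}u}$. The
    convergence is uniform on the unit sphere of $S$, because $S$ has
    finite dimension.

    For large $l$ we conclude that $\mu_{j}(\sqrt{X_{l}} -
    \sqrt{Y_{l}}) \geq \mu_{j}(\sqrt{X} - \sqrt{Y}) - 2\delta$ for all
    $j \leq n$. Therefore
    \begin{equation*}
        \sum_{j=1}^{n} \bigl(\mu_{j}(\sqrt{X} - \sqrt{Y}) -
        2\delta\bigr)_{+}^{\gamma} \leq \Phi_{\gamma}(X_{l},Y_{l}) \leq
        \Phi_{\gamma}(X,Y).
    \end{equation*}
    The lemma follows on letting $\delta \to 0$ and then $n \to
    +\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Aizenman and E.~H. Lieb, \emph{On semi-classical bounds
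for eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66}
(1978), 427--429.

\bibitem{BHT} S.~Beigi, C.~Hirche, and M.~Tomamichel, \emph{Some
properties and applications of the new quantum $f$-divergences},
preprint, 2025.

\bibitem{BKS} M.~Sh. Birman, L.~S. Koplienko, and M.~Z. Solomyak,
\emph{Estimates for the spectrum of the difference between fractional
powers of two self-adjoint operators}, Soviet Math. (Iz. VUZ)
\textbf{19} (1975), no.~3, 1--6.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, \emph{An extension problem
related to the fractional Laplacian}, Comm. Partial Differential
Equations \textbf{32} (2007), 1245--1260.

\bibitem{CZN} V.~Coti Zelati and M.~Nolasco, \emph{Ground states for
pseudo-relativistic Hartree equations of critical type}, Rev. Mat.
Iberoam. \textbf{29} (2013), 1421--1436; arXiv:1202.2446.

\bibitem{Dau} I.~Daubechies, \emph{An uncertainty principle for
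fermions with generalized kinetic energy}, Comm. Math. Phys.
\textbf{90} (1983), 511--520.

\bibitem{ELV} L.~Erd\H{o}s, M.~Loss, and V.~Vougalter,
\emph{Diamagnetic behavior of sums of Dirichlet eigenvalues}, Ann.
Inst. Fourier \textbf{50} (2000), 891--907.

\bibitem{Fr09} R.~L. Frank, \emph{Remarks on eigenvalue estimates and
semigroup domination}, Contemp. Math. \textbf{500} (2009), 63--86.

\bibitem{Fr17} R.~L. Frank, \emph{Eigenvalue bounds for the fractional
Laplacian: a review}, arXiv:1603.09736.

\bibitem{FHJN} R.~L. Frank, D.~Hundertmark, M.~Jex, and P.~T. Nam,
\emph{The Lieb--Thirring inequality revisited}, J. Eur. Math. Soc.
\textbf{23} (2021), 2583--2600.

\bibitem{FL} R.~L. Frank and A.~Laptev, \emph{Spectral inequalities for
Schr\"odinger operators with surface potentials}, Amer. Math. Soc.
Transl. Ser.~2 \textbf{225} (2008), 91--102.

\bibitem{Hei} O.~Hein\"avaara, \emph{Tracial joint spectral measures},
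arXiv:2310.03227.

\bibitem{HLW} D.~Hundertmark, A.~Laptev, and T.~Weidl, \emph{New bounds
on the Lieb--Thirring constants}, Invent. Math. \textbf{140} (2000),
693--704.

\bibitem{KT} M.~K.-H. Kiessling and A.~S. Tahvildar-Zadeh, \emph{On the
relativistic Vlasov--Poisson system}, Indiana Univ. Math. J.
\textbf{57} (2008), 3177--3207.

\bibitem{LW} A.~Laptev and T.~Weidl, \emph{Sharp Lieb--Thirring
inequalities in high dimensions}, Acta Math. \textbf{184} (2000),
87--111.

\bibitem{LL} E.~H. Lieb and M.~Loss, \emph{Analysis}, second ed.,
American Mathematical Society, 2001.

\bibitem{LS} E.~H. Lieb and R.~Seiringer, \emph{The stability of matter
in quantum mechanics}, Cambridge University Press, 2010.

\bibitem{LSS} E.~H. Lieb, H.~Siedentop, and J.~P. Solovej,
\emph{Stability and instability of relativistic electrons in classical
electromagnetic fields}, J. Stat. Phys. \textbf{89} (1997), 37--59.

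\bibitem{LT} E.~H. Lieb and W.~Thirring, \emph{Inequalities for the
moments of the eigenvalues of the Schr\"odinger Hamiltonian and their
relation to Sobolev inequalities}, Studies in Mathematical Physics,
Princeton University Press, 1976, pp.~269--303.

\bibitem{OAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring
inequalities for matrix potentials}, preprint, 2026,
\texttt{github.com/openai/math}.

\bibitem{Pet} J.~W. Peteranderl, \emph{Sharp Lieb--Thirring
inequalities via compensated dimensional lifting}, arXiv:2612.37724.

\bibitem{PS} R.~T. Powers and E.~St\o rmer, \emph{Free states of the
canonical anticommutation relations}, Comm. Math. Phys. \textbf{16}
(1970), 1--33.

\bibitem{RS} L.~Read and M.~R. Schulz, \emph{The sharp one-dimensional
Lieb--Thirring inequality for the sum of eigenvalues},
arXiv:2609.10478.

\end{thebibliography}

\end{document}
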